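\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\per}{\opname{per}}
\newcommand{\add}{\opname{add}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\cone}{\opname{cone}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cx}{{\mathcal X}}

\begin{document}

\title[Silting objects via finitely many approximations]{Silting objects from simple-minded collections via finitely many approximations}
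\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Su and Yang that a simple-minded collection over a non-positive dg algebra has a dual silting object. The object is built from finitely many triangles, without Koszul duality or homotopy colimits.
\end{abstract}

\maketitle

\section{Introduction}

Over a finite-dimensional algebra, the indecomposable projective modules and the simple modules are dual to each other with respect to $\Hom$. In a derived category these two families are replaced by the summands of a silting object and the members of a simple-minded collection. A silting object yields its dual collection as the simple objects in the heart of a $t$-structure. The difficult direction is the opposite one.

For finite-dimensional algebras this direction is due to Rickard \cite{Ri} and Koenig--Yang \cite{KoY}. They take the homotopy colimit of an infinite sequence of approximations, show that it is a bounded complex of finitely generated injectives, and pass to projectives by the inverse Nakayama functor. Su and Yang \cite{SY} treated dg algebras by means of Koszul duality for $A_\infty$-algebras. We give a direct proof of their theorem, in the following form.

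\begin{theorem}\label{t:main}
Let $A$ be a non-positive dg algebra over a field $k$ such that each $H^p(A)$ is finite-dimensional, and let $\{X_1,\ldots,X_r\}$ be a simple-minded collection in $\cd_{fd}(A)$. Then $\per(A)$ has a silting object $M=M_1\oplus\ldots\oplus M_r$ such that, as vector spaces,
\begin{equation}\label{e:dual}
\Hom_{\cd(A)}(M_i,\Sigma^pX_j)\cong
\begin{cases}\End_{\cd(A)}(X_i)&\text{if }i=j\text{ and }p=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
These conditions determine each $M_i\in\per(A)$ up to isomorphism.
\end{theorem}

The main theorem of \cite{SY} (Theorem 1.1 there) is the case where the total cohomology of $A$ is finite-dimensional and $\End(X_i)=k$ for all $i$. Su and Yang deduce from it, following \cite{KoY}, the bijections between silting objects, simple-minded collections, bounded $t$-structures with length heart and bounded co-$t$-structures. We do not repeat that deduction.

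The wider statement above is also known, and we adopt it because it costs nothing. Zhang \cite{Z} removed the condition on $\End(X_i)$, and Fushimi \cite{F1} relaxed the condition on $A$. Both combine dg Koszul duality with work of Keller and Nicol\'as (see \cite{KN}), and Koszul duality also underlies the further developments in \cite{F2,F3}. Le and Zhu \cite{LZ} reprove Fushimi's theorem by reducing it to the case of \cite{SY,Z}. Hu and Liu \cite{HL} obtain a version for metric completions under a strong generation hypothesis.

Our proof rests on one observation. Put $X=\bigoplus_iX_i$, and let $\cu$ consist of the objects with no non-zero morphism to $\Sigma^pX$ for $p\leq0$. The radical of $H^0(A)$ is nilpotent, and extensions of shifts of $X$ can be sorted by degree. It follows that, up to direct summands and a part of very low cohomological degree, \emph{all} objects of $\cu$ are built from \emph{one} finite list of layers $\add(\Sigma^{p_1}X),\ldots,\add(\Sigma^{p_m}X)$ with $p_t>0$ (Proposition~\ref{p:uniform}). Starting from $X_i$, we take one approximation for each layer and then one approximation by a perfect object. The object $M_i$ is a direct summand of the result.

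Thus $M_i$ is perfect by construction. We need no Koszul dual algebra, Morita theorem, Nakayama functor or limit, and not even the $t$-structure generated by $X$. Apart from generalities on triangulated categories and Fitting's lemma, we use only the standard truncation of dg modules.

Several ingredients are borrowed. The approximations are dual to those of Rickard \cite{Ri}. The idea of stopping a tower by a uniform bound on the number of cones and then taking a direct summand, together with the `ghost' argument behind it, comes from the representability theorems of Bondal--Van den Bergh \cite{BV} and Rouquier \cite{Ro}. Lemma~\ref{l:swap} is familiar from the construction of $t$-structures out of simple objects (compare \cite{BBD,Al}). Proposition~\ref{p:dual}~(a) is an instance of Wakamatsu's lemma (compare \cite{J}), and an induction like that in Theorem~\ref{t:silting} occurs in \cite[Section 3.2]{F2}. Criteria relating objects such as the $M_i$ to co-$t$-structures and silting objects are given in \cite{CPP,Bo}. What appears to be new is Proposition~\ref{p:uniform} and its use to make the construction finite.

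Section~\ref{s:dg} collects standard facts on dg modules, with proofs. Section~\ref{s:smc} establishes the description of $\cu$, and Section~\ref{s:construction} constructs $M$. All modules are right modules, and $\Hom$ and $\End$ are taken in the ambient triangulated category.

\section{Extensions and non-positive dg algebras}\label{s:dg}

In this section we fix notation and record the properties of dg modules that will be used.

\subsection{Extensions and silting objects}
Let $\cc$ be a triangulated category with suspension $\Sigma$, and let $\ca$ and $\cb$ be classes of objects. We write $\add(\ca)$ for the class of direct summands of finite direct sums of objects of $\ca$, and $\thick(\ca)$ for the smallest thick subcategory containing $\ca$. We write $\ca*\cb$ for the class of objects $Z$ which occur in a triangle $Z'\to Z\to Z''\to\Sigma Z'$ with $Z'\in\ca$ and $Z''\in\cb$. The operation $*$ is associative by the octahedral axiom, and an empty product is read as $0$. If $\ca$ and $\cb$ are closed under finite direct sums, then so is $\ca*\cb$, and adding trivial triangles to a given one shows that
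\begin{equation}\label{e:add}
\add(\ca)*\add(\cb)\subseteq\add(\ca*\cb).
\end{equation}

We call $M\in\cc$ \emph{silting} if $\thick(M)=\cc$ and $\Hom(M,\Sigma^pM)=0$ for all $p>0$.

\subsection{Non-positive dg algebras}\label{ss:dg}
From now on $A$ is a dg $k$-algebra with $A^p=0$ for $p>0$ and with each $H^p(A)$ finite-dimensional. Its derived category $\cd(A)$ is idempotent complete, and $\Hom(A,\Sigma^pZ)=H^p(Z)$. Let $\ct\subseteq\cd(A)$ be the thick subcategory of those $Z$ for which $H^p(Z)$ is finite-dimensional for all $p$ and zero for $p\gg0$. It contains $\per(A)=\thick(A)$ and the category $\cd_{fd}(A)$ of dg modules with finite-dimensional total cohomology. Put
\[
\ct^{\leq n}=\{Z\in\ct\mid H^p(Z)=0\text{ for all }p>n\}.
\]
We regard $H^0(A)$-modules as dg modules along $A\to H^0(A)$. The standard truncations define a $t$-structure on $\cd(A)$ (see \cite[Proposition 2.1]{KaY}). In particular,
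\begin{equation}\label{e:orth}
\Hom(\ct^{\leq n},Z)=0\quad\text{if }H^p(Z)=0\text{ for all }p\leq n,
\end{equation}
and each $Z\in\ct^{\leq n}$ lies in a triangle
\begin{equation}\label{e:trunc}
Z'\longrightarrow Z\longrightarrow\Sigma^{-n}H^n(Z)\longrightarrow\Sigma Z'\quad\text{with }Z'\in\ct^{\leq n-1}.
\end{equation}
Let $J$ be the radical of $H^0(A)$, put $S=H^0(A)/J$, and choose $\ell$ with $J^\ell=0$.

\begin{lemma}\label{l:standard}
Let $n\in\mathbb Z$ and $Y,Z\in\ct$.
\begin{itemize}
\item[(a)] If $Z\in\ct^{\leq n}$ and $H^n(Z)\neq0$, then $\Hom(Z,\Sigma^{-n}S)\neq0$.
\item[(b)] $\ct^{\leq n}\subseteq\ct^{\leq n-1}*\add(\Sigma^{-n}S)*\cdots*\add(\Sigma^{-n}S)$, where $\add(\Sigma^{-n}S)$ occurs $\ell$ times.
\item[(c)] There is a morphism $P\to Y$ with cone in $\ct^{\leq n}$ such that $P\in\per(A)$ and $\Hom(P,\ct^{\leq n})=0$.
\item[(d)] $\Hom(Y,Z)$ is finite-dimensional if $Y\in\per(A)$ or $Z\in\cd_{fd}(A)$. If both hold, then $\bigoplus_p\Hom(Y,\Sigma^pZ)$ is finite-dimensional.
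\end{itemize}
\end{lemma}

\begin{proof}
(a) Compose the middle morphism of \eqref{e:trunc} with the shift of a non-zero homomorphism $H^n(Z)\to S$. The result is non-zero on $H^n$.

(b) Use \eqref{e:trunc} and the radical filtration of $H^n(Z)$.

(c) If $Y\in\ct^{\leq q}$ with $q>n$, then a basis of $H^q(Y)$ gives a morphism $\Sigma^{-q}A^{\oplus e}\to Y$ with cone in $\ct^{\leq q-1}$. By iteration, $Y\in\add(\Sigma^{-q}A)*\cdots*\add(\Sigma^{-n-1}A)*\ct^{\leq n}$. It remains to note that $\Hom(\Sigma^{-p}A,\ct^{\leq n})=0$ for $p>n$.

(d) The assertions for perfect $Y$ follow by d\'evissage from the case $Y=A$. If $Z\in\cd_{fd}(A)$, choose $n$ as in \eqref{e:orth} and $P\to Y$ as in (c). Then $\Hom(Y,Z)$ embeds in $\Hom(P,Z)$.
\end{proof}

By (d) and Fitting's lemma, every object of $\per(A)$ is a finite direct sum of indecomposable objects, and every endomorphism of an indecomposable one is nilpotent or invertible.

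\section{Simple-minded collections and filtrations}\label{s:smc}

In this section we prove the finiteness statement on which the construction depends.

\subsection{Simple-minded collections}
Objects $X_1,\ldots,X_r$ of $\cd_{fd}(A)$, with direct sum $X$, form a \emph{simple-minded collection} if
\begin{itemize}
\item[-] $\Hom(X,\Sigma^pX)=0$ for all $p<0$,
\item[-] each $\End(X_i)$ is a division algebra, and $\Hom(X_i,X_j)=0$ for $i\neq j$,
\item[-] $\thick(X)=\cd_{fd}(A)$.
\end{itemize}
Fix such a collection and put $\cx_p=\add(\Sigma^pX)$.

\begin{lemma}\label{l:swap}
If $p<q$, then $\cx_p*\cx_q\subseteq\cx_q*\cx_p$.
\end{lemma}

\begin{proof}
An object of $\cx_p*\cx_q$ is the cone of a morphism $w$ from an object of $\cx_{q-1}$ to an object of $\cx_p$. If $q-1>p$, then $w=0$. If $q-1=p$, then $w$ is the direct sum of an isomorphism and a zero morphism, because $\End(X)$ is semisimple. In both cases the cone is the direct sum of an object of $\cx_q$ and an object of $\cx_p$.
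\end{proof}

\subsection{A uniform filtration}
Put
\[
\cu=\{Z\in\ct\mid\Hom(Z,\Sigma^pX)=0\text{ for all }p\leq0\}.
\]
This class is closed under $\Sigma$, extensions and direct summands, and it contains $\cx_p$ for $p>0$. Fix an integer $a$ such that $H^p(X)=0$ for all $p\leq a$. Then $\ct^{\leq a}\subseteq\cu$ by \eqref{e:orth}.

\begin{proposition}\label{p:uniform}
There are $m\geq0$ and positive integers $p_1,\ldots,p_m$ such that
\[
\cu=\add(\ct^{\leq a}*\cx_{p_1}*\cdots*\cx_{p_m}).
\]
\end{proposition}

\begin{proof}
The inclusion $\supseteq$ holds for any choice of positive integers. By \eqref{e:add}, the union of the classes $\add(\cx_{q_1}*\cdots*\cx_{q_s})$ over all finite sequences of integers is a thick subcategory. It contains $X$, and hence $S$. So there is one sequence $q_1,\ldots,q_s$ such that
\begin{equation}\label{e:S}
\add(\Sigma^{-n}S)\subseteq\add(\cx_{q_1-n}*\cdots*\cx_{q_s-n})\quad\text{for all }n\in\mathbb Z.
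\end{equation}
Choose $b>\max(a,q_1,\ldots,q_s)$. Then $\Hom(\cu,\Sigma^{-n}S)=0$ for $n>b$, so $\cu\subseteq\ct^{\leq b}$ by Lemma~\ref{l:standard}~(a). Now apply Lemma~\ref{l:standard}~(b) for $n=b,\ldots,a+1$. Together with \eqref{e:S} and \eqref{e:add}, it gives integers $p_1,\ldots,p_N$ with
\[
\cu\subseteq\ct^{\leq b}\subseteq\add(\ct^{\leq a}*\cx_{p_1}*\cdots*\cx_{p_N}).
\]
By Lemma~\ref{l:swap} we may assume that $p_1\geq\ldots\geq p_N$. Let $p_1,\ldots,p_m$ be the positive terms.

Each $U\in\cu$ is thus a direct summand of the middle term of a triangle $Z'\to Z\to Z''\to\Sigma Z'$ with
\[
Z'\in\ct^{\leq a}*\cx_{p_1}*\cdots*\cx_{p_m}\quad\text{and}\quad Z''\in\cx_{p_{m+1}}*\cdots*\cx_{p_N}.
\]
Since $\Hom(U,Z'')=0$, the split monomorphism $U\to Z$ factors through $Z'$. Hence $U$ is a direct summand of $Z'$.
\end{proof}

\section{Constructing the dual silting object}\label{s:construction}

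In this section we obtain $M_i$ as an analogue of the projective cover of $X_i$, and prove Theorem~\ref{t:main}.

\subsection{Covers}
We call a morphism in $\ct$ a \emph{cover} if its cone lies in $\cu$. (If $A$ is an ordinary algebra and the $X_i$ are its simple modules, then the covers between modules are the surjections.) A composite of covers is a cover, by the octahedral axiom.

\begin{lemma}\label{l:cover}
A morphism $g\colon Y\to X_i$ in $\ct$ is a cover if and only if $g\neq0$ and $\Sigma Y\in\cu$.
\end{lemma}

\begin{proof}
Let $C$ be the cone of $g$. For $p\leq0$ we have $\Hom(\Sigma X_i,\Sigma^pX)=0$, so the sequence
\[
0\to\Hom(\Sigma Y,\Sigma^pX)\to\Hom(C,\Sigma^pX)\to\Hom(X_i,\Sigma^pX)\xrightarrow{g^*}\Hom(Y,\Sigma^pX)
\]
is exact. For $p<0$ the source of $g^*$ is zero. For $p=0$ it is the division algebra $\End(X_i)$, and $g^*$ is injective if and only if $g\neq0$.
\end{proof}

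\subsection{Construction of the summands}
We say that a morphism $h\colon Y'\to Y$ \emph{kills} a class $\ca$ if $uh=0$ for every morphism $u$ from $Y$ to an object of $\ca$. In that case $h$ also kills $\add(\ca)$.

\begin{proposition}\label{p:construction}
For each $i$ there is an indecomposable object $M_i\in\per(A)$ with a cover $f_i\colon M_i\to X_i$ which factors through every cover of $X_i$.
\end{proposition}

\begin{proof}
Take $p_1,\ldots,p_m$ from Proposition~\ref{p:uniform}. We define covers
\[
P\xrightarrow{h_0}Y_0\xrightarrow{h_1}Y_1\longrightarrow\cdots\xrightarrow{h_m}Y_m=X_i
\]
from right to left. Given $Y_t$ with $t\geq1$, form a triangle
\[
Y_{t-1}\xrightarrow{h_t}Y_t\longrightarrow(\Sigma^{p_t}X)^{\oplus e_t}\longrightarrow\Sigma Y_{t-1}
\]
in which the components of the middle morphism are a basis of $\Hom(Y_t,\Sigma^{p_t}X)$. This space is finite-dimensional by Lemma~\ref{l:standard}~(d). Then $h_t$ is a cover which kills $\cx_{p_t}$. Finally, Lemma~\ref{l:standard}~(c) with $n=a$ gives a cover $h_0\colon P\to Y_0$ which kills $\ct^{\leq a}$, with $P\in\per(A)$.

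By induction on $t$, the composite $h_t\cdots h_0$ kills $\ca_t=\ct^{\leq a}*\cx_{p_1}*\cdots*\cx_{p_t}$. Indeed, let $t\geq1$ and take $u\colon Y_t\to Z$, where $Z'\to Z\to Z''\to\Sigma Z'$ is a triangle with $Z'\in\ca_{t-1}$ and $Z''\in\cx_{p_t}$. As $h_t$ kills $\cx_{p_t}$, the morphism $uh_t$ factors through $Z'$. So $uh_th_{t-1}\cdots h_0=0$ by the induction hypothesis.

Thus $f=h_m\cdots h_0\colon P\to X_i$ is a cover which kills $\add(\ca_m)=\cu$. By Lemma~\ref{l:cover}, its restriction $f_i$ to some indecomposable summand $M_i$ of $P$ is non-zero, and is then again a cover. Since $f_i$ kills $\cu$, the composite $M_i\to X_i\to\cone(g)$ vanishes for every cover $g\colon Y\to X_i$. Hence $f_i$ factors through $g$.
\end{proof}

\begin{proposition}\label{p:dual}
\begin{itemize}
\item[(a)] $\Sigma M_i\in\cu$ and $\Hom(M_i,\cu)=0$.
\item[(b)] $\Hom(M_i,\Sigma^pX_j)=0$ unless $i=j$ and $p=0$, and the map $\End(X_i)\to\Hom(M_i,X_i)$, $v\mapsto vf_i$, is bijective.
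\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:cover} we have $f_i\neq0$ and $\Sigma M_i\in\cu$. Consider any triangle
\[
Y\xrightarrow{h}M_i\xrightarrow{u}Z\longrightarrow\Sigma Y
\]
in $\ct$ with $u\neq0$. We claim that $f_ih$ is not a cover. Otherwise $f_i=f_ihs$ for some $s\colon M_i\to Y$. Then $hs$ is not nilpotent, so it is invertible, and $uhs=0$ forces $u=0$.

(a) If $Z$ were in $\cu$, then $h$ would be a cover, and so would $f_ih$. This contradicts the claim.

(b) The case $p\neq0$ follows from (a). Let $Z=X_j$. By Lemma~\ref{l:cover} the non-zero morphism $u$ is a cover, that is, $\Sigma Y\in\cu$. Since $f_ih$ is not a cover, the same lemma gives $f_ih=0$. So $f_i=wu$ for some non-zero $w\colon X_j\to X_i$. Hence $j=i$ and $u=w^{-1}f_i$. Finally, $v\mapsto vf_i$ is injective because $f_i\neq0$ and $\End(X_i)$ is a division algebra.
\end{proof}

\subsection{The main result}
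Proposition~\ref{p:dual}~(b) gives \eqref{e:dual}. The next statement completes the proof of Theorem~\ref{t:main}.

\begin{theorem}\label{t:silting}
The object $M=M_1\oplus\ldots\oplus M_r$ is silting in $\per(A)$. If $N_i\in\per(A)$ satisfies \eqref{e:dual} in place of $M_i$ for all $j$ and $p$, then $N_i\cong M_i$.
\end{theorem}

\begin{proof}
For $p>0$, Proposition~\ref{p:dual}~(a) gives $\Sigma^pM\in\cu$ and then $\Hom(M,\Sigma^pM)=0$.

For $Z\in\per(A)$ put
\[
d(Z)=\sum_{p\in\mathbb Z}\dim_k\Hom(Z,\Sigma^pX).
\]
This is finite by Lemma~\ref{l:standard}~(d). If $d(Z)=0$, then $Z=0$ by Lemma~\ref{l:standard}~(a), because $S\in\thick(X)$. Suppose that $g\colon Z\to X_i$ is a cover, and write $f_i=gs$ with $s\colon M_i\to Z$. By Proposition~\ref{p:dual}~(b), every morphism $M_i\to\Sigma^pX$ factors through $f_i$, and hence through $s$. So $\Hom(s,\Sigma^pX)$ is surjective for all $p$, and the long exact sequence yields
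\begin{equation}\label{e:count}
d(\cone(s))=d(Z)-d(M_i)<d(Z).
\end{equation}

We prove by induction on $d(Z)$ that every $Z\in\per(A)$ lies in $\thick(M)$. Let $d(Z)>0$. After shifting $Z$, we may assume that the least $p$ with $\Hom(Z,\Sigma^pX)\neq0$ is $0$. Then there is a non-zero morphism $Z\to X_i$ for some $i$, and it is a cover by Lemma~\ref{l:cover}. By \eqref{e:count} and the induction hypothesis, $\cone(s)$ lies in $\thick(M)$, and therefore so does $Z$. Thus $M$ is silting.

Finally, take $Z=N_i$. There is a non-zero morphism $N_i\to X_i$, and it is a cover by Lemma~\ref{l:cover}. Since $d(N_i)=d(M_i)$, formula \eqref{e:count} gives $\cone(s)=0$. So $s\colon M_i\to N_i$ is an isomorphism.
\end{proof}

\begin{remark}
The dg algebra was used only in Section~\ref{ss:dg}. Let $(\cc,\cd,G)$ be an ST-triple inside a triangulated category $\ct$, in the sense of \cite[Section 4]{AMY}. There $G$ is a silting object of $\cc$ which induces a $t$-structure on $\ct$ whose heart is the category of finite-dimensional $\End(G)$-modules. The proofs above apply unchanged with $\cc$, $\cd$, $G$ and $\Hom(G,\Sigma^p-)$ in place of $\per(A)$, $\cd_{fd}(A)$, $A$ and $H^p$. So every simple-minded collection in $\cd$ has a dual silting object in $\cc$. In \cite{F1} this is proved under the assumption that $\ct$ is algebraic.
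\end{remark}

\begin{thebibliography}{99}

\bibitem{AMY} T.~Adachi, Y.~Mizuno and D.~Yang, \emph{Discreteness of silting objects and $t$-structures in triangulated categories}, Proc. Lond. Math. Soc. \textbf{118} (2019), 1--42.

\bibitem{Al} S.~Al-Nofayee, \emph{Simple objects in the heart of a $t$-structure}, J. Pure Appl. Algebra \textbf{213} (2009), 54--59.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BV} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{Bo} L.~Bonfert, \emph{Derived projective covers and Koszul duality of simple-minded and silting collections}, arXiv:2309.00554.

\bibitem{CPP} R.~Coelho Sim\~oes, D.~Pauksztello and D.~Ploog, \emph{Functorially finite hearts, simple-minded systems in negative cluster categories, and noncrossing partitions}, with an appendix by R.~Coelho Sim\~oes, D.~Pauksztello and A.~Zvonareva, arXiv:2004.00604.

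\bibitem{F1} R.~Fushimi, \emph{The correspondence between silting objects and $t$-structures for non-positive dg algebras}, arXiv:2312.17597.

\bibitem{F2} R.~Fushimi, \emph{Contravariant Koszul duality between non-positive and positive dg algebras}, arXiv:2409.08842.

\bibitem{F3} R.~Fushimi, \emph{Silting theory and derived base change}, arXiv:2603.18790.

\bibitem{HL} W.~Hu and Z.~Liu, \emph{Metrics on triangulated categories and restrictions of (co)-$t$-structures}, arXiv:2604.26199.

\bibitem{J} P.~J{\o}rgensen, \emph{Auslander--Reiten triangles in subcategories}, J. K-Theory \textbf{3} (2009), 583--601.

\bibitem{KaY} M.~Kalck and D.~Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. \textbf{301} (2016), 973--1021.

\bibitem{KN} B.~Keller and P.~Nicol\'as, \emph{Weight structures and simple dg modules for positive dg algebras}, Int. Math. Res. Not. (2013), 1028--1078.

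\bibitem{KoY} S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. \textbf{19} (2014), 403--438.

\bibitem{LZ} B.~Le and B.~Zhu, \emph{Local equivalences between triangulated categories}, arXiv:2612.34023.

\bibitem{Ri} J.~Rickard, \emph{Equivalences of derived categories for symmetric algebras}, J. Algebra \textbf{257} (2002), 460--481.

\bibitem{Ro} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{SY} H.~Su and D.~Yang, \emph{From simple-minded collections to silting objects via Koszul duality}, Algebr. Represent. Theory \textbf{22} (2019), 219--238; arXiv:1609.03767.

\bibitem{Z} H.~Zhang, \emph{The ST correspondence for proper non-positive dg algebras}, arXiv:2105.04095.

\end{thebibliography}

\end{document}
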